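\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{thm-vizing}{Vizing's Theorem}
\newtheorem*{thm-eg}{Erd\H{o}s--Gallai Theorem}
\newtheorem*{thm-gm}{Gallai--Milgram Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\SC}{\omega_S}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{The maximum strong clique number of graphs\\ with a forbidden even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it strong clique} of a graph $G$ is a set of edges any two of which share an end or are joined by an edge, and $\SC(G)$ is the largest size of a strong clique. Cames van Batenburg, Kang, and Pirot conjectured that a $C_{2k}$-free graph of maximum degree $\Delta$ satisfies $\SC(G)\le(2k-1)\Delta-\binom{2k-1}{2}$. Cho, Choi, Kim, and Park proved the weaker bound $(2k-1)\Delta+(2k-1)^2$.

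We prove the conjectured bound for every $k\ge3$ and every $\Delta\ge\min\{7k,\,2k+1000\}$, and show that the extremal strong clique is unique. We also show that the conjecture is false whenever $\Delta\le 2k-2$. Thus the degree at which the conjecture becomes true is determined up to an additive absolute constant.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of a graph $G$, and call $G$ {\it $C_n$-free} if it has no cycle of length exactly $n$. A {\it strong clique} of $G$ is a set of edges in which any two disjoint edges are joined by an edge of $G$. The {\it strong clique number} $\SC(G)$ is the largest size of such a set.

This parameter comes from strong edge-coloring, where the edges of a strong clique must receive distinct colors. Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $1.25\Delta(G)^2$ colors always suffice, and Faudree et al.~\cite{FSGT} proposed the weaker inequality $\SC(G)\le1.25\Delta(G)^2$. Faron and Postle~\cite{FP} proved the latter with coefficient $4/3$, which Kumar, Mohar, and Pragada~\cite{KMP} lowered to below $21/16$. A recent preprint of Lu, Qiao, Ying, and Song~\cite{LQYS} announces a proof with coefficient $1.25$.

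\bigskip

Once an even cycle is forbidden, the strong clique number is only linear in the maximum degree. For $\Delta\ge2k-2$, the {\it hairy clique} $K(k,\Delta)$ is obtained from $K_{2k-1}$ by adding $\Delta-2k+2$ pendent edges at every vertex. It is $C_{2k}$-free, and its $(2k-1)\Delta-\binom{2k-1}{2}$ edges form a strong clique. Cames van Batenburg, Kang, and Pirot conjectured that no graph does better.

\begin{conjecture}[\cite{CKP}]\label{conj:main}
If $G$ is a $C_{2k}$-free graph with $\Delta(G)=\Delta\ge1$, then $\SC(G)\le(2k-1)\Delta-\binom{2k-1}{2}$.
\end{conjecture}

They proved this for $k=2$ and $\Delta\ge4$, and obtained the bound $10k^2(\Delta-1)$ for $k\ge3$. Cho, Choi, Kim, and Park~\cite{CCKP} settled the bipartite analogue of the conjecture, and noted that a $5$-cycle violates the case $k=2$. For general graphs they found the correct coefficient of $\Delta$.

\begin{theorem}[\cite{CCKP}]\label{thm:old}
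Let $k\ge3$. Every $C_{2k}$-free graph $G$ with maximum degree $\Delta\ge 1$ has $\SC(G)\le(2k-1)\Delta+(2k-1)^2$.
\end{theorem}

To our knowledge, there was no $k\ge3$ for which Conjecture~\ref{conj:main} was known, even for large $\Delta$. Our main result gives the exact bound for every $k\geq 3$, together with the case of equality.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\Delta$ be integers such that
\begin{itemize}
\item[\rm(i)] $\Delta\ge7k$, or
\item[\rm(ii)] $\Delta\ge2k+1000$.
\end{itemize}
If $G$ is a $C_{2k}$-free graph with $\Delta(G)\le\Delta$, then
\[
\SC(G)\le(2k-1)\Delta-\binom{2k-1}{2}.
\]
Moreover, every strong clique of this size is the edge set of a copy of $K(k,\Delta)$.
\end{theorem}

Our second result shows that (ii) is best possible apart from the value of the constant $1000$, which we have not optimized.

\begin{theorem}\label{thm:lower}
For $k\ge3$ and $\Delta\ge k$, there is a $C_{2k}$-free graph $G$ with $\Delta(G)=\Delta$ and
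\[
\SC(G)=(2k-1)\Delta-\binom{2k-1}{2}+(k-2)(2k-1-\Delta).
\]
\end{theorem}

For $\Delta<k$ the conjectured bound is not positive. Hence Conjecture~\ref{conj:main} is false for all $k\ge3$ and $\Delta\le2k-2$. This includes $\Delta=2k-2$, where the hairy clique exists and was expected to be extremal. We do not settle the range $2k-1\le\Delta<\min\{7k,2k+1000\}$.

Section~\ref{sec:prelim} collects notation and tools. Theorems~\ref{thm:main}~(i) and~\ref{thm:lower} are proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:main}~(ii) is proved in Section~\ref{sec:additive}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a graph with $\Delta(G)\le\Delta$, and $H$ is the subgraph formed by the edges of a strong clique of $G$. Adjacency refers to $G$ unless stated otherwise. A vertex set {\it covers} $H$ if it meets every edge of $H$. We write $\alpha'(H)$ for the matching number of $H$, and $V(M)$ for the set of ends of a matching $M$. For $W\subseteq V(G)$, let $\bar e(W)$ be the number of non-adjacent pairs in $W$. Put
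\[
f(\ell)=\ell\Delta-\binom{\ell}{2}=\sum_{i=0}^{\ell-1}(\Delta-i).
\]
The bound in Theorem~\ref{thm:main} is $f(2k-1)=(2k-1)(\Delta-k+1)$, and $f$ is strictly increasing on $\{0,\ldots,\Delta\}$.

We use three classical theorems.

\begin{thm-vizing}[\cite{V}]
The edges of a graph of maximum degree at most $D$ can be partitioned into $D+1$ matchings.
\end{thm-vizing}

\begin{thm-eg}[\cite{EG}]
A graph on $p$ vertices that contains no path with $j+1$ edges has at most $jp/2$ edges.
\end{thm-eg}

\begin{thm-gm}[\cite{GM}]
The vertices of a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths.
\end{thm-gm}

We also need two results of Cho, Choi, Kim, and Park.

\begin{lemma}[{\cite[Lemmas 2.1 and 4.3]{CCKP}}]\label{lem:CCKP}
Let $k\ge3$, and let $M$ be a matching of $H$. Then $G$ contains a $C_{2k}$ if
\begin{enumerate}[\rm(i)]
\item $|M|\ge k+1$ and $G[V(M)]$ is bipartite, or
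\item $|M|\ge2k$.
\end{enumerate}
\end{lemma}

Both parts of Theorem~\ref{thm:main} will be reduced to the following situation.

\begin{observation}\label{obs:clique}
Suppose that $G$ is $C_{2k}$-free and that a clique $S$ on $2k-1$ vertices covers $H$. Then $|E(H)|\le f(2k-1)$, with equality only if $H$ is a copy of $K(k,\Delta)$.
\end{observation}

\begin{proof}
At most $f(2k-1)$ edges of $G$ meet $S$. In the case of equality they all belong to $H$, and every vertex of $S$ has degree $\Delta$. A vertex outside $S$ with two neighbors in $S$ would create a $C_{2k}$, so $H$ is a hairy clique.
\end{proof}

An {\it $H$-path} is a path in $G$ with at least three vertices whose first and last edges are in $H$. Such paths were used in~\cite{CKP} to find a cycle with one of three consecutive lengths. The {\it interior} of an $H$-path $P$ is the subpath obtained by deleting its two ends, and $\iota(P)$ is the number of vertices in the interior.

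\begin{lemma}\label{lem:join}
Let $P_1,\ldots,P_q$ be vertex-disjoint $H$-paths, let $U$ be the union of their vertex sets, and let $n=\sum_i\iota(P_i)$.
\begin{enumerate}[\rm(i)]
\item $G[U]$ has an $H$-path $P$ with $n\le\iota(P)\le n+2(q-1)$ whose interior contains the interior of each $P_i$ as a subpath.
\item If $n\ge3$, then $G[U]$ has a cycle of length between $n$ and $n+2q$ that contains the interior of each $P_i$ as a subpath.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1$ end with $uu'$ and let $P_2$ begin with $v'v$. Some edge joins $\{u,u'\}$ to $\{v,v'\}$. Follow $P_1$ to this edge, cross it, and continue along $P_2$. The result is an $H$-path whose interior consists of the two old interiors and a subset of $\{u',v'\}$. Repeating this proves (i). For (ii), close $P$ with an edge joining its first and last edges.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}~(i) and~\ref{thm:lower}}\label{sec:linear}

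We begin with a lemma on weighted complete graphs. The {\it weight} of a path or cycle is the sum of the weights of its edges.

\begin{lemma}\label{lem:weights}
Let $k\ge3$ and $p\le2k-1$. Let each edge of $K_p$ be either {\rm light}, with weight $1$, or {\rm heavy}, with weight $2$. If there is a path consisting of $2k-p$ heavy edges, then there is a cycle of weight $2k$.
\end{lemma}

\begin{proof}
Suppose not, and let $a=2k-p$. The path has $a+1\le p$ vertices, so $1\le a\le k-1$ and $p\ge4$. Call a cycle {\it good} if it has at least $a+1$ vertices, at least $a$ heavy edges, and weight at most $2k$. A good cycle exists: close up the given path if $a\ge2$, and extend it to a triangle if $a=1$. Choose a good cycle $C$ with maximum weight $w$, and subject to that with the most vertices. As $w\le2k-1$, we have $|V(C)|\le w-a<p$. Fix a vertex $z$ outside $C$, and let $c(v)$ be the weight of $zv$.

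First, suppose that $w\le2k-2$. Inserting $z$ into a heavy edge that has an end $v$ with $c(v)=2$ adds $1$ or $2$ to the weight, and does not decrease the number of heavy edges. Hence $c=1$ at both ends of every heavy edge of $C$. If $C$ has a light edge, then it has one next to a heavy edge, and inserting $z$ there gives a good cycle of larger weight. So all edges of $C$ are heavy, and there are at least $a+1$ of them. Now inserting $z$ anywhere gives a good cycle with the same weight and more vertices, a contradiction.

Next, suppose that $w=2k-1$. If a subpath of $C$ from $u$ to $v$ has at most two edges and weight $W$, then
\begin{equation}\label{eq:replace}
c(u)+c(v)\ne W+1,
\end{equation}
since otherwise we could replace it by $uzv$. Thus $c(u)=c(v)$ for a heavy edge $uv$ of $C$, and $c(u)+c(v)\ge3$ for a light one. Suppose that a light edge $uv$ of $C$ has $c(u)=c(v)=2$, and let $vv'$ be the next edge. If $vv'$ is heavy, then $c(v')=2$ and $uvv'$ violates \eqref{eq:replace}. So $vv'$ is light, and \eqref{eq:replace} gives $c(v')=2$. Continuing around $C$, we find that every edge is light, contrary to $a\ge1$. Therefore $c$ changes exactly along the light edges of $C$. Their number is thus even, and so is $w$, a contradiction.
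\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $Y=\{v\mid \deg_H(v)\ge4k-1\}$, and put $p=|Y|$ and $j=2k-1-p$.

We claim that $\alpha'(H-Y)\le j$, so in particular $j\ge0$. Otherwise there are $Y'\subseteq Y$ and a matching $M$ of $H-Y$ with $|Y'|+|M|=2k$. Match the vertices of $Y'$ in $H$, one at a time, to new vertices. This is possible since at most $4k-2$ other vertices are in use at each step. The resulting matching of size $2k$ contradicts Lemma~\ref{lem:CCKP}~(ii). By Vizing's Theorem, it follows that $|E(H-Y)|\le(4k-1)j$.

Let $x,y\in Y$ be distinct and non-adjacent. The sets $N_H(x)\setminus N_G(y)$ and $N_H(y)\setminus N_G(x)$ are disjoint, and they are completely joined to each other because $E(H)$ is a strong clique. As $G$ is $C_{2k}$-free, one of them has at most $k-1$ vertices. So $x$ and $y$ have at least $3k$ common neighbors.

Give a pair in $Y$ weight $1$ if it is adjacent, and weight $2$ otherwise. A cycle of weight $2k$ would yield a $C_{2k}$ in $G$, by routing each heavy edge through a new common neighbor of its ends. By Lemma~\ref{lem:weights}, there is no path of $j+1$ heavy edges, and so $\bar e(Y)\le jp/2$ by the Erd\H{o}s--Gallai Theorem. At most $f(p)+\bar e(Y)$ edges of $G$ meet $Y$. Hence
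\[
|E(H)|\le f(p)+\frac{jp}{2}+(4k-1)j=f(2k-1)-j(\Delta-p-5k+2),
\]
where we used $f(2k-1)-f(p)=j(\Delta-p/2-k+1)$. If $j\ge1$, then $|E(H)|<f(2k-1)$, since $\Delta\ge7k$ and $p\le2k-2$. If $j=0$, then $Y$ is a clique on $2k-1$ vertices that covers $H$, and Observation~\ref{obs:clique} applies.
\end{proof}

The following construction modifies the extremal bipartite graph in~\cite{CKP}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a complete bipartite graph with parts $A$ and $B$, where $|A|=k-1$ and $|B|=\Delta$. Add one edge $b_1b_2$ inside $B$, and attach $\Delta-k$ pendent edges to each of $b_1$ and $b_2$. The resulting graph $G$ has maximum degree $\Delta$. Removing $A$ from a cycle of $G$ leaves at most $k-1$ paths in $B$, with at most one edge in total. So every cycle has length at most $2k-1$.

The edges between $A$ and $B$ form a strong clique. Every other edge contains $b_1$ or $b_2$, and these two vertices are adjacent to each other and to all of $A$. Thus $E(G)$ is a strong clique, and its size is
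\[
(k-1)\Delta+1+2(\Delta-k)=f(2k-1)+(k-2)(2k-1-\Delta).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(ii)}\label{sec:additive}

We will count the edges of $H$ along a longest cycle that covers $H$. Only the length $2k$ is forbidden, so lengthening a cycle might skip over it. To prevent this, we keep several triangles on the cycle, each of which lets us shorten it by one. The next lemma supplies these triangles. The auxiliary digraph in its proof is the one used in~\cite[Lemma 2.1]{CCKP}.

For a matching $M$ and $x\in V(M)$, let $x'$ be the vertex with $xx'\in M$. An {\it $M$-triangle} is a triangle of $G$ whose vertices lie in three distinct edges of $M$.

\begin{lemma}\label{lem:triangle}
Let $k\ge24$, and let $M$ be a matching of $H$ with $|M|\ge k+32$. If $G$ is $C_{2k}$-free, then it has an $M$-triangle.
\end{lemma}

\begin{proof}
Suppose that there is no $M$-triangle. We build three kinds of $H$-paths on disjoint parts of $M$, and combine them into a $C_{2k}$.

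\smallskip
{\it Paths that can be shortened by two.}
Take any six edges of $M$. By the pigeonhole principle, an end $x$ of the first is adjacent to vertices $y_1,y_2,y_3$ lying in three different edges among the other five. The $y_i$ are pairwise non-adjacent, and the $y_i'$ do not form a triangle, say $y_1'y_2'\notin E(G)$. The edges $y_1y_1'$ and $y_2y_2'$ are joined, so by symmetry we may assume $y_1'y_2\in E(G)$. Then $x'xy_1y_1'y_2y_2'$ is an $H$-path whose interior has the chord $xy_2$. Choose seven disjoint paths $P_1,\ldots,P_7$ of this kind, and let $M_1$ consist of the edges of $M$ that they do not use. Then $|M_1|\ge k+11$.

\smallskip
{\it A path whose parity can be changed.}
Fix $e_0\in M_1$, and for every other edge of $M_1$ choose an edge joining it to $e_0$. Together with $M_1$, these edges form a spanning tree of $G[V(M_1)]$. This graph is not bipartite by Lemma~\ref{lem:CCKP}~(i), so some edge closes an odd cycle $O$ with the tree. The vertices of $O$ lie in three edges of $M_1$. Hence $O$ has length $3$ or $5$, and it meets two of these edges, say $e_1$ and $e_2$.

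Take $g_1,g_2\in M_1$ outside these three edges. As $g_i$ is joined to $e_i$, there is a path within the ends of $g_i$ and $e_i$ that starts with $g_i$ and meets $O$ exactly in its last vertex. Connecting these two paths along the two arcs of $O$ gives $H$-paths $Q$ and $Q'$. They have the same first two and the same last two vertices, and we may name them so that $\iota(Q)-\iota(Q')\in\{1,3\}$. Note that $\iota(Q)\le8$. Remove the five edges considered here from $M_1$ to obtain $M_2$, so $|M_2|\ge k+6$.

\smallskip
{\it Long alternating paths.}
Write $M_2=\{a_1b_1,\ldots,a_mb_m\}$. Define a digraph on $\{1,\ldots,m\}$ with an arc from $i$ to $j\neq i$ whenever $b_ia_j\in E(G)$. If there is no arc between $i$ and $j$, then $a_ia_j$ or $b_ib_j$ is an edge. Every $2$-edge-coloring of $K_6$ has a monochromatic triangle, so an independent set of size six would give an $M$-triangle. By the Gallai--Milgram Theorem, $V(M_2)$ is therefore partitioned into at most five paths of the form $a_{i_1}b_{i_1}\ldots a_{i_s}b_{i_s}$. Discard those with $s=1$. The others are $H$-paths, with at least $2m-10\ge2k+2$ interior vertices in total.

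\smallskip
Join $Q,P_1,\ldots,P_7$ into an $H$-path $P_0$ by Lemma~\ref{lem:join}~(i), so that $\iota(P_0)\le8+28+14\le2k+2$. Deleting the last two vertices of an alternating path, and discarding it if only one edge remains, removes exactly two interior vertices. Do this until $P_0$ and the alternating paths together have $2k+2$ or $2k+3$ interior vertices. Lemma~\ref{lem:join}~(ii) then gives a cycle of length between $2k+2$ and $2k+15$ that contains the interiors of $Q,P_1,\ldots,P_7$. If its length is odd, replace the interior of $Q$ by that of $Q'$. The length is now even and lies between $2k$ and $2k+14$. Using a suitable number of the seven chords, we obtain a $C_{2k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
If $k\le200$, then $\Delta\ge7k$ and part (i) applies. So let $k\ge201$, and assume that $|E(H)|\ge f(2k-1)$. By Observation~\ref{obs:clique}, it suffices to find a clique on $2k-1$ vertices that covers $H$. Since
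\[
f(2k-1)-(k+61)(\Delta+1)=(k-62)(\Delta+1)-k(2k-1)\ge878k-62062>0,
\]
Vizing's Theorem shows that $H$ has a matching $M$ of size $k+62$.

A {\it shortcut} in a subgraph of $G$ is a path $xyz$ of that subgraph with $xz\in E(G)$. A subgraph is {\it flexible} if it has $11$ vertex-disjoint shortcuts. A flexible cycle can be shortened by any amount up to $11$, so
\begin{equation}\label{eq:gap}
\text{no flexible cycle has length between $2k$ and $2k+11$.}
\end{equation}
A cycle is {\it admissible} if it is flexible, it has length at most $2k-1$, and its vertex set covers $H$.

\begin{claim}\label{cl:extend}
If $P$ is an $H$-path with flexible interior and $\iota(P)\le2k+9$, then there is an admissible cycle of length at least $\iota(P)$.
\end{claim}

\begin{proof}
By \eqref{eq:gap} and Lemma~\ref{lem:join}~(ii), every path satisfying the hypothesis has at most $2k-1$ interior vertices. Let $P'=x_0x_1\ldots x_{n+1}$ be such a path with $n$ maximum, so $\iota(P)\le n\le2k-1$.

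Suppose that an edge $e$ of $H$ other than $x_0x_{n+1}$ avoids $x_1,\ldots,x_n$. If $e$ contains $x_0$ or $x_{n+1}$, append it to $P'$. Otherwise $e$ is joined to $x_nx_{n+1}$, and we can leave $P'$ at $x_n$ or $x_{n+1}$ and finish with $e$. Either way the interior is extended by one or two vertices, contrary to the choice of $P'$. So there is no such edge.

If $x_0x_{n+1}\in E(G)$, close $P'$ with this edge; otherwise close it by Lemma~\ref{lem:join}~(ii). The resulting cycle is flexible, covers $H$, and has length between $n$ and $n+2$. It is admissible by \eqref{eq:gap}.
\end{proof}

Applying Lemma~\ref{lem:triangle} repeatedly, we find $11$ $M$-triangles that lie in $33$ distinct edges of $M$. Each such triangle $xyz$ gives an $H$-path $x'xyzz'$. By Lemma~\ref{lem:join}~(i), these paths join into an $H$-path with flexible interior and at most $53$ interior vertices. Hence admissible cycles exist.

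Let $C$ be a longest admissible cycle, and put $S=V(C)$ and $\ell=|S|$. Since $S$ covers $M$, we have $263\le k+62\le\ell\le2k-1$. Orient $C$, and write $v^+$ and $v^-$ for the successor and the predecessor of $v\in S$.

If $C$ has $19$ vertex-disjoint shortcuts, let $F=\emptyset$. Otherwise fix $11$ vertex-disjoint shortcuts of $C$, and let $F$ consist of their vertices and the successors of these vertices. In both cases $|F|\le44$. For $v\in S$ let $\out(v)=|N_H(v)\setminus S|$, and define
\begin{align*}
X&=\{v\in S\setminus F\mid\out(v)\ge12\}, & Z&=S\setminus X,\\
X_1&=\{v\in X\mid v^+\in X\}, & X_0&=X\setminus X_1.
\end{align*}
In each modification of $C$ below, we delete at most eight edges, all of the form $vv^+$, $v^-v$, or $v^{--}v^-$ with $v\in X$. If $F=\emptyset$, this destroys at most eight of the $19$ shortcuts. If $F\ne\emptyset$, it destroys none of the fixed shortcuts. So the result is always flexible.

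A {\it link} between distinct $u,v\in X$ is a path from $u$ to $v$ with one or two internal vertices, none of which is in $S$. If $u$ and $v$ are non-adjacent, then they have a link avoiding any ten given vertices outside $S$. Indeed, choose distinct $u^*\in N_H(u)\setminus S$ and $v^*\in N_H(v)\setminus S$ avoiding those vertices, and use an edge that joins $uu^*$ to $vv^*$.

\begin{claim}\label{cl:forest}
Let $L$ be a flexible union of at most three vertex-disjoint paths in $G$. If all ends of these paths are in $X$ and $|V(L)\setminus S|\le6$, then $|V(L)|\le\ell$.
\end{claim}

\begin{proof}
Extend each path at both ends by edges of $H$ to distinct new vertices outside $S$. This is possible since at most $11$ vertices outside $S$ must be avoided at each step. By Lemma~\ref{lem:join}~(i), there is an $H$-path $P$ with flexible interior and
\[
|V(L)|\le\iota(P)\le|V(L)|+4\le\ell+10\le2k+9.
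\]
Now apply Claim~\ref{cl:extend} and the maximality of $C$.
\end{proof}

The next claim adapts the classical successor argument for longest cycles; see, for instance,~\cite{CE}.

\begin{claim}\label{cl:shift}
\begin{enumerate}[\rm(i)]
\item $X_1$ is a clique, and no vertex outside $S$ has two neighbors in $X_1$.
\item If $u,v\in X_0$ are distinct and non-adjacent, then $u^+$ and $v^+$ are non-adjacent.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $u,v\in X$ have a link. Deleting $uu^+$ and $vv^+$ from $C$ and adding the link gives a flexible path from $u^+$ to $v^+$. This path contains $S$ and has $\ell+1$ or $\ell+2$ vertices. By Claim~\ref{cl:forest}, $u^+$ and $v^+$ are not both in $X$. So no two vertices of $X_1$ have a link, which proves (i). If $u^+v^+\in E(G)$, then the path closes to a cycle that is admissible by \eqref{eq:gap} and longer than $C$. This proves (ii).
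\end{proof}

It remains to control the non-adjacent pairs between $X_0$ and $X_1$. For $v\in X_0$, let $R(v)=X_1\setminus N_G(v)$, and let $T=\{v\in X_0\mid |R(v)|\ge4\}$. For $v\in T$, let $\rho(v)$ be the first vertex of $X_1$ after $v$ along $C$.

\begin{claim}\label{cl:T}
\begin{enumerate}[\rm(i)]
\item If $v\in T$, then $v^-\in Z$.
\item If $v_1,v_2\in T$ are distinct, then $v_1^-$ and $v_2^-$ are non-adjacent. Moreover, if $v_1^{--},v_2^{--}\in X$, then $v_1^{--}$ and $v_2^{--}$ are adjacent.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Suppose that $v^-\in X$, so that $v^-\in X_1$. Choose $u\in R(v)\setminus\{\rho(v)\}$, and delete $v^-v$, $uu^+$, and $\rho(v)\rho(v)^+$ from $C$. This leaves at most three paths, with all ends in $X$. The path starting at $v$ ends at $\rho(v)$, so it is not the path ending at $u$. Adding a link between $u$ and $v$ contradicts Claim~\ref{cl:forest}.

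(ii) Let $\rho_i=\rho(v_i)$, and choose distinct vertices $u_i\in R(v_i)\setminus\{\rho_1,\rho_2\}$ for $i\in\{1,2\}$. Delete the edges $v_i^-v_i$, $u_iu_i^+$, and $\rho_i\rho_i^+$ from $C$ for both values of $i$. This leaves at most six directed paths, each starting in $X$. Neither of the paths starting at $v_1$ and $v_2$ ends at $u_1$ or $u_2$, since $\rho_i$ precedes both $u_1$ and $u_2$ on the way from $v_i$ along $C$. Hence adding disjoint links directed from $u_1$ to $v_1$ and from $u_2$ to $v_2$ creates no cycle.

We obtain at most four disjoint directed paths, with at least $\ell+2$ vertices in total and at most four vertices outside $S$. Two of the paths end at $v_1^-$ and $v_2^-$. All other final vertices, and all initial vertices, are in $X$. If $v_1^-v_2^-\in E(G)$, then adding this edge contradicts Claim~\ref{cl:forest}.

Now suppose that $v_1^{--}$ and $v_2^{--}$ are non-adjacent vertices of $X$. By (i), $v_i^-$ is not an initial vertex, so its path ends with the edge $v_i^{--}v_i^-$. Delete the vertices $v_1^-$ and $v_2^-$, and add a third link, disjoint from the first two, between $v_1^{--}$ and $v_2^{--}$. This gives at most three paths with all ends in $X$. They have at least $\ell+1$ vertices, at most six of them outside $S$, which again contradicts Claim~\ref{cl:forest}.
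\end{proof}

Let $t=|T|$. Let $r=\max\{|R(v)|\mid v\in T\}$ if $t\ge1$, and let $r=1$ if $t=0$.

\begin{claim}\label{cl:count}
\begin{enumerate}[\rm(i)]
\item At least $\binom{r-1}{2}$ edges of $G[S]$ are not in $H$.
\item $\bar e(X)-\bar e(Z)-\binom{r-1}{2}\le3|Z|$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) We may assume that $t\ge1$. Take $v\in T$ with $|R(v)|=r$, and take $w\in N_H(v)\setminus S$. By Claim~\ref{cl:shift}~(i), $R(v)$ is a clique, and at least $r-1$ of its vertices are adjacent to neither $v$ nor $w$. An edge between two of these vertices is not joined to $vw$, so it is not in $H$.

(ii) The map $v\mapsto v^+$ is an injection from $X_0$ to $Z$. By Claim~\ref{cl:shift}~(ii), it sends non-adjacent pairs to non-adjacent pairs. By Claim~\ref{cl:T}, the $\binom t2$ pairs $\{v_1^-,v_2^-\}$ with $v_1,v_2\in T$ are also non-adjacent pairs in $Z$, and none of them is the image of a non-adjacent pair in $X_0$. Thus
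\[
\bar e(Z)\ge\bar e(X_0)+\binom t2.
\]
Since $X_1$ is a clique,
\[
\bar e(X)=\bar e(X_0)+\sum_{v\in X_0}|R(v)|\le\bar e(X_0)+3(|X_0|-t)+tr.
\]
Finally, as a product of two consecutive integers is non-negative,
\[
tr-\binom t2-\binom{r-1}{2}=2t-\frac{(r-t-1)(r-t-2)}{2}\le2t.
\]
Together these show that the left side of (ii) is at most $3|X_0|\le3|Z|$.
\end{proof}

We now count the edges of $H$. Let $\lambda=\Delta-\ell+1$, so $\lambda\ge1002$. If $v\in S$ is non-adjacent to exactly $d$ other vertices of $S$, then $\out(v)\le\lambda+d$. Summing over $X$ gives
\[
\sum_{v\in X}\out(v)\le\lambda|X|+\bar e(S)+\bar e(X)-\bar e(Z).
\]
The definition of $X$ gives $\sum_{v\in Z}\out(v)\le11|Z|+|F|\Delta$, and Claim~\ref{cl:count}~(i) gives
\[
|E(H[S])|\le\binom\ell2-\bar e(S)-\binom{r-1}{2}.
\]
Since $S$ covers $H$, the three left sides add up to $|E(H)|$. Using Claim~\ref{cl:count}~(ii) and $\binom\ell2+\lambda\ell=f(\ell)$, we obtain
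\begin{equation}\label{eq:final}
|E(H)|\le f(\ell)-(\lambda-14)|Z|+|F|\Delta.
\end{equation}

Suppose that $F\ne\emptyset$, and take $\lfloor\ell/4\rfloor$ disjoint blocks of four consecutive vertices of $C$. If a block lies in $X$, then its first three vertices lie in the clique $X_1$. They therefore form a shortcut disjoint from the $11$ fixed ones. As $C$ does not have $19$ disjoint shortcuts, at most seven blocks lie in $X$. Hence $|Z|\ge\lfloor\ell/4\rfloor-7\ge58$ and $\Delta=\lambda+\ell-1\le\lambda+4|Z|+30$. It follows that
\[
(\lambda-14)|Z|-|F|\Delta\ge\lambda(|Z|-44)-190|Z|-1320\ge810|Z|-45320>0.
\]
Then \eqref{eq:final} gives $|E(H)|<f(\ell)\le f(2k-1)$, a contradiction.

So $F=\emptyset$. Since $|E(H)|\ge f(2k-1)$, inequality \eqref{eq:final} forces $Z=\emptyset$ and $\ell=2k-1$. Then $S=X_1$ is a clique on $2k-1$ vertices that covers $H$, as required.
\end{proof}

\begin{remark}
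Theorem~\ref{thm:old} can also be improved for the remaining degrees. Let $k\ge3$, and let $G$ be $C_{2k}$-free. Lemma~\ref{lem:CCKP}~(ii) and Vizing's Theorem immediately give $\SC(G)\le(2k-1)(\Delta(G)+1)$. If $\Delta(G)\le2k+1000$, then Theorem~\ref{thm:main} also gives $\SC(G)\le(2k-1)(k+1001)$.

We expect the bound of Conjecture~\ref{conj:main} to hold for all $k\ge3$ and $\Delta\ge2k-1$. The uniqueness statement cannot extend that far, since at $\Delta=2k-1$ the graph in Theorem~\ref{thm:lower} ties with the hairy clique.
\end{remark}

\end{document}
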